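\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\Ts}{T^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Critical Serrin condition for one component]{On the critical Serrin condition for one velocity component in the 3-D Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a finite energy solution of the 3-D Navier--Stokes system which blows up at time $\Ts$, and let $v_e=v\cdot e$ be any one of its components. For $3\le q<\infty$ and $\frac2p+\frac3q=1$, we prove that
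\[
\limsup_{r\to0}\ \|v_e\|_{L^p(\Ts-r^2,\Ts;L^q)}\Bigl(1+\frac1r\int_{\Ts-r^2}^{\Ts}\|\nabla v_e(t)\|_{L^2}^2\,dt\Bigr)\ge c_q>0,
\]
together with a local version at each singular point. Thus the critical Serrin condition on one component prevents blow up provided that the dissipation of this same component does not exceed a multiple of the self-similar rate. There is no Lorentz or logarithmic correction, and no hypothesis on the other two components. Whether the proviso can be dropped remains open.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the behaviour of a single component of the velocity at a singularity of the incompressible Navier--Stokes system
\[
(NS)\qquad
\left\{\begin{array}{l}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla\Pi=0,\qquad (t,x)\in\R^+\times\R^3,\\
\dive v=0,\qquad v|_{t=0}=v_0.
\end{array}\right.
\]
Here $v=(v^1,v^2,v^3)$ is the velocity and $\Pi=-\Delta^{-1}\sum\partial_i\partial_j(v^iv^j)$ is the pressure. We work with the regular solutions built by J. Leray in \cite{Leray}.

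\begin{thm}\label{leray}
A divergence free $v_0$ in $H^1(\R^3)$ generates a unique maximal solution $v$ of $(NS)$ in $C([0,\Ts);H^1)\cap L^2_{\rm loc}([0,\Ts);H^2)$. It is smooth for positive times and
\begin{equation}\label{energy}
\|v(t)\|_{L^2}^2+2\int_0^t\|\nabla v(t')\|_{L^2}^2\,dt'=\|v_0\|_{L^2}^2.
\end{equation}
If $\Ts$ is finite, then $\|v(t)\|_{L^\infty}\ge c(\Ts-t)^{-\frac12}$ and $\|\nabla v(t)\|_{L^2}\ge c(\Ts-t)^{-\frac14}$.
\end{thm}

These two rates are called self-similar, because they are dictated by the invariance of $(NS)$ under $v\mapsto\lambda v(\lambda^2t,\lambda x)$. The same invariance singles out the Ladyzhenskaya--Prodi--Serrin criterion
\begin{equation}\label{serrin}
\Ts<\infty\ \Longrightarrow\ \|v\|_{L^p(0,\Ts;L^q)}=\infty\qquad\text{for}\quad\frac2p+\frac3q=1,
\end{equation}
whose end point $q=3$ is due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS}.

We shall also need some local theory. Suppose that $\Ts$ is finite. A point $x_0$ is \emph{regular} if $v$ is bounded on some cylinder $(\Ts-r^2,\Ts)\times B(x_0,r)$, and \emph{singular} otherwise. As $v$ extends beyond $\Ts$ as a suitable weak solution, the following facts apply.

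\begin{thm}\label{local}
{\rm(a)} {\rm(\cite{CKN})} The set $\Sigma$ of singular points is nonempty and compact, and its one-dimensional Hausdorff measure is zero.

{\rm(b)} {\rm(\cite{Serrin,ESS})} If $x_0$ is regular, then every space derivative of $v$ is bounded on a cylinder $(\Ts-r^2,\Ts)\times B(x_0,r)$.

{\rm(c)} {\rm(\cite[Theorem 1.1\,(iii)]{GKT})} The point $x_0$ is regular if
\[
\lim_{r\to0}\ \frac1r\,\|\curl v\|_{L^{4/3}(\Ts-r^2,\Ts;L^2(B(x_0,r)))}=0.
\]
\end{thm}

For a unit vector $e$, let $v_e=v\cdot e$. Chemin and Zhang \cite{CZ} proved that a blow up must be visible, in a scaling invariant norm, on every single component:
\begin{equation}\label{cz}
\Ts<\infty\ \Longrightarrow\ \int_0^{\Ts}\|v_e(t)\|_{\dot H^{\frac12+\frac2p}}^p\,dt=\infty\qquad\text{for}\quad 4<p<6.
\end{equation}
Since $\dot H^{\frac12+\frac2p}$ is embedded in $L^q$, the question behind \eqref{cz} is whether $v$ can be replaced by $v_e$ in \eqref{serrin} itself. Our result bears on this question. Given $x_0$ and $\rho>0$, we put $B=B(x_0,\rho)$ and
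\begin{equation}\label{AN}
A(r)=\|v_e\|_{L^p(\Ts-r^2,\Ts;L^{q,\infty}(B))},\qquad
N(r)=\frac1r\int_{\Ts-r^2}^{\Ts}\int_{B\cap\{|(x-x_0)\cdot e|<r\}}|\nabla v_e|^2\,dx\,dt,
\end{equation}
where $L^{q,\infty}\supset L^q$ is the weak Lebesgue space. Both quantities are dimensionless, and they involve $v_e$ only.

\begin{thm}\label{main}
Let $3\le q<\infty$ and $\frac2p+\frac3q=1$. There is $c_q>0$, depending only on $q$, with the following property. Let $v$ be given by Theorem \ref{leray}, with $\Ts<\infty$, and let $x_0$ be a singular point. Then, for every unit vector $e$ and every $\rho>0$,
\begin{equation}\label{lower}
\limsup_{r\to0}\ A(r)\bigl(1+N(r)\bigr)\ge c_q.
\end{equation}
\end{thm}

For finite $p$, the quantity $A(r)$ tends to zero unless it is infinite. Theorem \ref{local}(a) therefore gives the following criterion.

\begin{cor}\label{cor}
Suppose that $\Ts<\infty$ and that, for one unit vector $e$ and some finite $M$,
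\begin{equation}\label{typeI}
\int_t^{\Ts}\|\nabla v_e(t')\|_{L^2}^2\,dt'\le M\sqrt{\Ts-t}\qquad\text{for $t$ close to $\Ts$}.
\end{equation}
Then
\[
\int_0^{\Ts}\|v_e(t)\|_{L^q}^p\,dt=\infty\quad\text{for }3<q<\infty,\ \frac2p+\frac3q=1,
\qquad\text{and}\qquad
\limsup_{t\to\Ts}\|v_e(t)\|_{L^{3,\infty}}\ge\frac{c_3}{1+M}.
\]
\end{cor}

Condition \eqref{typeI} involves no smallness. It holds if $\|\nabla v_e(t)\|_{L^2}$ grows at most at the self-similar rate, and it is weaker, being only an average in time.

Let us compare with earlier work. The criterion \eqref{cz} was extended to $4<p<\infty$ in \cite{CZZ} and to $2\le p<\infty$ in \cite{HLLZ}; see also \cite{Wolf} for $p=4$, \cite{LYZ,GXZ} for Besov refinements, and \cite{CGZ} for $p=\infty$ with a logarithmic loss. All these results measure at least half a derivative of $v_e$ in a critical norm. In Lebesgue spaces, two kinds of results are available.

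In the first kind, the Serrin condition on $v_e$ is strengthened. Chae and Wolf \cite{CW} assume $\frac2p+\frac3q<1$, or a logarithmic decay of the scaled norms. Wang, Wu and Zhang \cite{WWZ} replace $L^p$ in time by the Lorentz space $L^{p,1}$.

In the second kind, the Serrin condition is kept, but a scale invariant bound is imposed on the \emph{whole} velocity. This is the setting of Kukavica, Rusin and Ziane \cite{KRZ}, Bae and Kang \cite{BK}, and Kang and Nguyen \cite{KN}, which are the results closest to ours. There the smallness required of $v_e$ depends on the size of the other two components.

In Theorem \ref{main} the other two components are arbitrary, the constant does not depend on the solution, and $N(r)$ may even be unbounded. The price is that $N(r)$ is taken over a slab instead of a ball of radius $r$.

For $H^1$ data, the theorem contains the criterion of \cite{Wolf}, and those of \cite{HLLZ,LYZ} when $2<p<4$. Indeed, in this range and with $s=\frac12+\frac2p$, the space $\dot B^s_{2,\infty}$ is embedded in $L^{q,\infty}$. A splitting at frequency $1/r$ gives $\|\nabla a\|_{L^2(|x\cdot e|<r)}\le Cr^{s-1}\|a\|_{\dot B^s_{2,\infty}}$, so that $N(r)\le C\|v_e\|^2_{L^p(\dot B^s_{2,\infty})}$.

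We stress two limitations. Theorem \ref{main} does not contain \eqref{cz} for $p>4$. Above all, we do \emph{not} prove that the Serrin condition on $v_e$ alone prevents blow up. To our knowledge this problem, recorded in \cite{KN}, is still open. We show that in any counterexample the scaled dissipation of the very component which satisfies the Serrin condition would be unbounded at every singular point.

\section{Ideas and plan of the proof}\label{ideas}

After a translation and a rotation, we may take $x_0=0$ and $e=(0,0,1)$. We write $x=(x_\h,x_3)$ and
\[
b(t)=\|v^3(t)\|_{L^{q,\infty}(B)}.
\]
The letter $C$ stands for constants depending only on the Lebesgue exponents, and $K$ for constants which may also depend on $v$ and $\rho$. We first get rid of what happens outside $B$, by a cut-off argument which goes back to \cite{NP}.

\begin{prop}\label{cutoff}
There are $\chi\in C_c^\infty(B;[0,1])$ and smooth vector fields $h$ and $f$ on $[\Ts/2,\Ts)\times\R^3$, supported in a fixed compact subset of $B$, such that $u=\chi v-h$ equals $v$ on a fixed ball around the origin and
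\begin{gather}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla(\chi\Pi)=f,\qquad\dive u=0,\label{forced}\\
|h|+|f|+|\nabla f|\le K,\qquad|\nabla u^3|\le|\nabla v^3|+K.\label{Kbounds}
\end{gather}
\end{prop}

From now on $\Omega=\curl u$, and $\omega=\partial_1u^2-\partial_2u^1$ is its third component. As in \cite{CW}, we weight the energy with the backward heat kernel in the vertical variable. For a parameter $T\ge\Ts$, we set
\[
\tau=T-t,\qquad G=\frac1{\sqrt{4\pi\tau}}\,e^{-\frac{x_3^2}{4\tau}},\qquad
\|a\|_G^2=\int_{\R^3}|a|^2G\,dx,\qquad\overline a(x_\h)=\int_\R a\,G\,dx_3.
\]
No constant will depend on $T$. The weighted energy is scaling invariant, and its flux is linear in $u^3$. Dimensional analysis suggests a relative growth rate $\tau^{-1+\frac1p}b(t)$, which just fails to be integrable for $b$ in $L^p$. This explains the corrections in \cite{CW,WWZ}. A Poincar\'e inequality would allow the dissipation to absorb the flux. It fails, because $G$ does not confine in the horizontal variables.

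Our first idea is to isolate the part of the flow for which it fails. The obstacle is the pressure, since singular integrals are unbounded for Gaussian weights. We eliminate the pressure by a projection adapted to $G$, in the spirit of the local pressure projection of Wolf \cite{Wolf2}.

\begin{defi}\label{defw}
We denote by $w=u-\nabla\phi$ the field constructed in Section \ref{gauss}, which satisfies $\dive(Gw)=0$. We set
\[
E(t)=\|w\|_G^2,\qquad\delta(t)=\|\nabla w\|_G,\qquad U=\overline{w^\h}.
\]
\end{defi}

Since $\curl w=\Omega$, we have $\|\Omega\|_G\le\sqrt2\,\delta$. The \emph{mean flow} $U$ is a divergence free field on $\R^2$, with vorticity $\overline\omega$. As in the theory of thin domains \cite{RS}, the rest of $w$ obeys a Poincar\'e inequality. This leads to the following estimate.

\begin{prop}\label{propE}
For $\tau\le1$, we have
\[
\frac{dE}{dt}+\delta^2\le C\,b\,\Bigl(\delta^{2-\frac2p}E^{\frac1p}+\tau^{-1+\frac1p+\frac1q}\|U\|_{\dot H^{\frac1q}(\R^2)}^2\Bigr)+K\tau^{-\frac7{10}}(1+E).
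\]
\end{prop}

The first term on the right is of the usual Serrin type. The whole logarithmic loss now lies in the frequencies of $U$ below $\tau^{-\frac12}$.

Our second idea is that the dynamics restores a Poincar\'e inequality for these frequencies. The equation of $\omega$, which is also the starting point of \cite{CZ}, reads
\begin{equation}\label{eqomega}
\partial_t\omega+u\cdot\nabla\omega-\Delta\omega=\Omega\cdot\nabla u^3+\partial_1f^2-\partial_2f^1.
\end{equation}
An estimate of $L^1$ type, as in Constantin's work \cite{Co}, does not see the size of the horizontal velocity. Moreover, its source is \emph{linear} in $\delta$ once $\nabla u^3$ is given.

\begin{prop}\label{propM}
For $\lambda>0$, let $M_\lambda(t)=\int_{\R^3}\bigl(\sqrt{\lambda^2+\omega^2}-\lambda\bigr)G\,dx$. Then $M_\lambda\le\delta^2/\lambda$ and
\begin{equation}\label{Mode}
\frac{dM_\lambda}{dt}\le C\delta\,\|\nabla u^3\|_G+C\bigl(\tau^{\frac1p}b+K\tau^{\frac14}\bigr)\Bigl(\frac{M_\lambda}\tau+\frac\delta{\sqrt\tau}\Bigr)+K.
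\end{equation}
Furthermore, for every $r>0$,
\begin{equation}\label{shell}
\|\widehat U\|_{L^2(1\le r|\xi_\h|\le2)}\le C(M_\lambda+\lambda r^2).
\end{equation}
\end{prop}

We use one level $\lambda$ for each dyadic frequency. This bounds the low frequencies of $U$ by the dissipation at earlier times, with coefficients which decay geometrically. After integration in time, the flux is absorbed.

\begin{prop}\label{closure}
There is $\eps>0$, depending only on $q$, such that the following holds. If $A(r)(1+N(r))\le\eps$ for all small $r$, then there are $r_0>0$ and $\Lambda<\infty$ such that
\[
\int_{T-r_0^2}^{\Ts}\|\Omega(t)\|_G^2\,dt\le\Lambda\qquad\text{for all }T=\Ts+4^{-n}r_0^2,\ n\ge1.
\]
\end{prop}

This bound says that the dissipation is summable over the scales, and Theorem \ref{local}(c) will then apply.

\medskip
Section \ref{reduction} contains the proof of Proposition \ref{cutoff}. In Section \ref{gauss} we construct $w$ and establish the weighted inequalities that we need. Propositions \ref{propE}, \ref{propM} and \ref{closure} are proved in Sections \ref{secE}, \ref{secM} and \ref{secC}, and Theorem \ref{main} in Section \ref{end}.

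We write $m'$ for the conjugate exponent of $m$, $L^{m,s}$ for the Lorentz spaces, and $\jz=(1+z^2)^{1/2}$. We freely use H\"older's inequality in Lorentz spaces and the embedding $\dot H^s(\R^d)\subset L^{m,2}(\R^d)$, valid for $0<s<\frac d2$ and $\frac1m=\frac12-\frac sd$.

\section{Reduction to a compactly supported solution}\label{reduction}

\begin{proof}[Proof of Proposition \ref{cutoff}]
By Theorem \ref{local}(a), the set $\{|x|:x\in\Sigma\}$ is compact and has measure zero. Hence there is a shell $\mathcal C=\{\rho_1<|x|<\rho_2\}$, with $0<\rho_1<\rho_2<\rho$, whose closure does not meet $\Sigma$. By Theorem \ref{local}(b) and compactness, each space derivative of $v$ is bounded on $[\Ts/2,\Ts)\times\mathcal O$, for a neighbourhood $\mathcal O$ of the closure of $\mathcal C$.

Take $\zeta\in C_c^\infty(\mathcal O)$ equal to $1$ near that closure. The part of $\Pi$ generated by $\zeta v\otimes v$ is bounded in every $H^k$. On $\mathcal C$, the other part is the integral of a smooth kernel against $(1-\zeta)v\otimes v$, which is bounded in $L^1$ by \eqref{energy}. Thus each space derivative of $\Pi$, and by $(NS)$ of $\partial_tv$, is bounded on $[\Ts/2,\Ts)\times\mathcal C$.

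Choose $\chi\in C_c^\infty(B(0,\rho_2);[0,1])$ equal to $1$ near $\{|x|\le\rho_1\}$. The function $v\cdot\nabla\chi=\dive(\chi v)$ belongs to $C_c^\infty(\mathcal C)$ and has integral zero. Bogovski\u\i's operator on $\mathcal C$ is a linear right inverse of the divergence on such functions, bounded from $H^k_0$ to $H^{k+1}_0$ for every $k$ (see \cite[Section III.3]{Galdi}). It provides $h$ with $\dive h=v\cdot\nabla\chi$, such that each space derivative of $h$ and $\partial_th$ is bounded.

Set $u=\chi v-h$ and define $f$ by \eqref{forced}. Outside $\mathcal C$ we have $f=0$, and on $\mathcal C$ each term of $f$ is bounded with its gradient. This gives \eqref{Kbounds}.
\end{proof}

\section{Some estimates related to the Gaussian weight}\label{gauss}

In this section the time is fixed. Except where stated otherwise, we take $\tau=1$ and write $z=x_3$. Let
\[
L=G^{-1}\dive(G\nabla\,\cdot\,)=\Delta-\tfrac z2\,\partial_z.
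\]
The vertical part of $L$ generates the Ornstein--Uhlenbeck semigroup
\[
P_sF(z)=F_s(e^{-\frac s2}z),\qquad F_s=e^{(1-e^{-s})\partial_z^2}F,
\]
which preserves the mean $\overline F$. For $F\in C_c^\infty(\R^3)$ we solve $L\phi=F$ by
\begin{equation}\label{defphi}
\phi=\Delta_\h^{-1}\overline F+\widetilde\phi,\qquad
\widetilde\phi=-\int_0^\infty e^{s\Delta_\h}(P_sF-\overline F)\,ds.
\end{equation}
For each $z$, the $L^2(\R^2)$ norm of any derivative of the integrand is $O(\jz e^{-s/2})$. Thus $\widetilde\phi$ is smooth, has zero mean and satisfies $L\widetilde\phi=F-\overline F$.

The potential $\phi$ of Definition \ref{defw} is the one associated with $F=-\frac z2u^3=G^{-1}\dive(Gu)$. Integrating by parts in $z$, we find $\overline F=-\overline{\partial_3u^3}=\dive_\h\overline{u^\h}$. Hence
\begin{equation}\label{propw}
\dive(Gw)=0,\qquad U=\overline{u^\h}-\nabla_\h\Delta_\h^{-1}\dive_\h\overline{u^\h},\qquad\dive_\h U=0,\qquad\curl_\h U=\overline\omega.
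\end{equation}

For general $\tau$, the same formulas are used in the variables $(x_\h,z)$ with $z=x_3/\sqrt\tau$, and with $\tau\Delta_\h$ in place of $\Delta_\h$. They show that $w$ is smooth in $(t,x)$, and that the $L^2(\R^2)$ norms of its derivatives grow at most polynomially in $x_3$, locally uniformly in $t$. This justifies all the integrations by parts below. In particular $w$ is orthogonal in $L^2(G\,dx)$ to the gradients that we shall meet, and
\begin{equation}\label{Eu}
E\le\|u\|_G^2.
\end{equation}

The first lemma replaces the Calder\'on--Zygmund estimate for the pressure. It is a weighted variant of the $L^m$ estimates for Ornstein--Uhlenbeck operators in \cite{MPRS}.

\begin{lem}\label{OU}
Let $1<m<\infty$, let $F\in C_c^\infty(\R^3)$, and let $\phi$ be given by \eqref{defphi}. Then
\[
\|\jz^{-1}\nabla^2\phi\|_{L^m}\le C\|\jz^{-1}F\|_{L^m},
\]
and the same holds with $L^{m,\infty}$ in place of $L^m$.
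\end{lem}

\begin{proof}
The second statement follows from the first by real interpolation. Write $\|a\|_X=\|\jz^{-1}a\|_{L^m}$. We have $\|\overline F\|_{L^m(\R^2)}\le C\|F\|_X$, and $\jz^{-1}$ belongs to $L^m(\R)$. So $\|\overline F\|_X\le C\|F\|_X$, and the term $\nabla_\h^2\Delta_\h^{-1}\overline F$ is controlled by the planar Riesz transforms.

Next we claim that, for functions of $z$ alone,
\begin{equation}\label{gap}
\|P_sF-\overline F\|_X\le Ce^{-\frac s{2m'}}\|F\|_X.
\end{equation}
Convolution with a Gaussian of variance at most $2$ is bounded on $X$, so $\|F_s\|_X\le C\|F\|_X$. This gives \eqref{gap} for $s\le1$. For $s\ge1$, since $\overline F=(e^{\partial_z^2}F)(0)$, H\"older's inequality yields
\[
\sup_{|y|\le1}|F_s'(y)|\le C\|F\|_X,\qquad|F_s(0)-\overline F|\le Ce^{-s}\|F\|_X.
\]
Thus $|P_sF-\overline F|\le Ce^{-s/2}\jz\|F\|_X$ on the set $\{|z|\le e^{s/2}\}$, whose measure is $2e^{s/2}$. On the complementary set, the change of variable $y=e^{-s/2}z$ gives
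\[
\int_{|z|\ge e^{s/2}}\frac{|P_sF-\overline F|^m}{|z|^m}\,dz
=e^{-\frac{(m-1)s}2}\int_{|y|\ge1}\frac{|F_s-\overline F|^m}{|y|^m}\,dy
\le Ce^{-\frac{(m-1)s}2}\|F\|_X^m.
\]
This proves \eqref{gap}. We apply it for each $x_\h$. As $e^{s\Delta_\h}$ is a contraction on $L^m(\R^2)$, we obtain
\begin{equation}\label{zero}
\|\widetilde\phi\|_X\le C\|F\|_X.
\end{equation}

To gain two derivatives, we remove the drift. For $0\le s\le1$, the function $\Theta(s,x)=\widetilde\phi(x_\h,e^{s/2}x_3)$ solves
\[
(\Delta_\h+e^{-s}\partial_3^2-\partial_s)\Theta=H,\qquad H(s,x)=(F-\overline F)(x_\h,e^{s/2}x_3).
\]
This operator is uniformly parabolic, and its coefficients are smooth and independent of $x$. The interior $L^m$ estimate \cite[Chapter IV, \S10]{LSU} gives, for each unit cube $Q$ and its concentric triple $3Q$,
\[
\|\nabla^2\Theta\|_{L^m((\frac12,1)\times Q)}\le C\bigl(\|H\|_{L^m((0,1)\times3Q)}+\|\Theta\|_{L^m((0,1)\times3Q)}\bigr).
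\]
We multiply by the value of $\jz^{-1}$ at the centre of $Q$, and sum the $m$-th powers over a grid. The vertical dilations by $e^{s/2}$ change the norm of $X$ by bounded factors. Therefore $\|\nabla^2\widetilde\phi\|_X\le C(\|F\|_X+\|\widetilde\phi\|_X)$, and \eqref{zero} concludes the proof.
\end{proof}

\begin{lem}\label{tri}
For $3\le m<\infty$ and $a\in L^{m,\infty}(\R^3)$, we have
\[
\int_{\R^3}\jz\,|a|\,|w|^2G\,dx\le C\|a\|_{L^{m,\infty}}\Bigl(\delta^{1+\frac3m}E^{\frac12-\frac3{2m}}+\|U\|^2_{\dot H^{\frac1m}(\R^2)}\Bigr).
\]
\end{lem}

\begin{proof}
The Gaussian Poincar\'e inequality reads $\|g-\overline g\|_G^2\le2\|\partial_zg\|_G^2$. The identity $\int z^2g^2G=2\int(g^2+2zg\,\partial_zg)G$ gives $\|zg\|_G\le C(\|g\|_G+\|\partial_zg\|_G)$. Together they imply
\begin{equation}\label{poinc}
\|\jz(g-\overline g)\|_G\le C\|\partial_zg\|_G.
\end{equation}
The condition $\dive(Gw)=0$ means that $zw^3=2\dive w$. Using \eqref{poinc}, we infer that
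\[
\sqrt2\,\bigl\|\overline{w^3}\bigr\|_{L^2(\R^2)}=\bigl\|z\overline{w^3}\bigr\|_G\le\|zw^3\|_G+C\delta\le C\delta.
\]
Consequently the field $W=G^{\frac12}\bigl(w-(U,0)\bigr)$ satisfies
\[
\|\jz W\|_{L^2}+\|\nabla W\|_{L^2}\le C\delta,\qquad\|W\|_{L^2}\le E^{\frac12}.
\]
With $\frac1{m^*}=\frac12-\frac1m$, the embedding of $\dot H^{\frac3m}(\R^3)$ in $L^{m^*,2}$ gives
\[
\int\jz|a||W|^2\,dx\le C\|\jz W\|_{L^2}\|a\|_{L^{m,\infty}}\|W\|_{L^{m^*,2}}\le C\|a\|_{L^{m,\infty}}\,\delta^{1+\frac3m}E^{\frac12-\frac3{2m}}.
\]
For the mean flow, we note that $g(x_\h)\mapsto\jz G(z)g(x_\h)$ maps $L^s(\R^2)$ to $L^s(\R^3)$ for every $s$, and hence $L^{m',1}(\R^2)$ to $L^{m',1}(\R^3)$. Thus
\[
\int\jz|a||U|^2G\,dx\le C\|a\|_{L^{m,\infty}}\|U\|^2_{L^{2m',2}(\R^2)}\le C\|a\|_{L^{m,\infty}}\|U\|^2_{\dot H^{\frac1m}(\R^2)}.
\]
Since $|w|^2G\le2|W|^2+2|U|^2G$, the lemma follows.
\end{proof}

\begin{lem}\label{drift}
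For $3\le m<\infty$, $a\in L^{m,\infty}(\R^3)$ and $\theta\ge0$, we have
\[
\int_{\R^3}|a|\,|z|\,\theta\,G\,dx\le C\|a\|_{L^{m,\infty}}\Bigl(\int_{\R^3}\theta\,G\,dx+\|\theta\|_G\Bigr).
\]
\end{lem}

\begin{proof}
Let $1<s\le2$. H\"older's inequality gives
\[
\|z\theta G\|_{L^s}\le\|\theta G\|_{L^1}^{1-\frac2{s'}}\bigl\||z|^{\frac{s'}2}\theta G\bigr\|_{L^2}^{\frac2{s'}}\le C_s\bigl(\|\theta G\|_{L^1}+\|\theta\|_G\bigr),
\]
because $|z|^{s'/2}G^{1/2}$ is bounded. As $1<m'<2$, the same bound holds in $L^{m',1}$, which suffices.
\end{proof}

To return to a general $\tau$, we apply these lemmas to $\sqrt\tau\,u(\sqrt\tau\,\cdot)$. This dilation leaves $E$ unchanged, and it has the following effect on the other quantities, where $a$ is a component of a velocity:
\begin{equation}\label{scaling}
\delta\to\tau^{\frac12}\delta,\qquad\|a\|_{L^{m,\infty}}\to\tau^{\frac12-\frac3{2m}}\|a\|_{L^{m,\infty}},\qquad\|U\|^2_{\dot H^{\frac1m}}\to\tau^{\frac1m}\|U\|^2_{\dot H^{\frac1m}}.
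\end{equation}

\section{Proof of the weighted energy estimate}\label{secE}

We start from an exact identity, in which the pressure does not appear.

\begin{lem}\label{identity}
We have
\[
\frac{dE}{dt}+2\delta^2=\mathcal F+2\int f\cdot w\,G\,dx,\quad\text{with}\quad
\mathcal F=\int|w|^2u^3\partial_3G\,dx-2\sum_{i,j}\int w^iw^j\partial_i\partial_j\phi\,G\,dx.
\]
\end{lem}

\begin{proof}
By \eqref{forced}, the field $\partial_tw-\Delta w-u\times\Omega-f$ is a gradient, so it is orthogonal to $w$ in $L^2(G\,dx)$. Since $\partial_tG+\partial_3^2G=0$, we have
\[
\int|w|^2\partial_tG\,dx+2\int w\cdot\Delta w\,G\,dx=-2\delta^2.
\]
It remains to compute $2\int w\cdot(u\times\Omega)G\,dx$. As $u=w+\nabla\phi$ and $\Omega=\curl w$,
\[
2w\cdot(u\times\Omega)=2w\cdot(\nabla\phi\times\curl w)=2\sum_{i,j}w^i\partial_iw^j\,\partial_j\phi-\nabla\phi\cdot\nabla|w|^2.
\]
We multiply by $G$ and integrate by parts. In the first term we use $\dive(Gw)=0$, and in the second $\dive(G\nabla\phi)=u^3\partial_3G$. The result is $\mathcal F$.
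\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{propE}]
We have $u^3=a_1+a_2$ with $a_1=\chi v^3$ and $a_2=-h^3$. With $(m_1,m_2)=(q,6)$, these functions satisfy
\begin{equation}\label{split}
\|a_1\|_{L^{m_1,\infty}}\le b,\qquad\|a_2\|_{L^{m_2,\infty}}\le K.
\end{equation}
Suppose first that $\tau=1$, and let $\phi_i$ be given by \eqref{defphi} with $F=-\frac z2a_i$. Then
\[
|\mathcal F|\le C\sum_{i=1}^2\int\jz\bigl(|a_i|+\jz^{-1}|\nabla^2\phi_i|\bigr)|w|^2G\,dx,
\]
and we apply Lemmas \ref{OU} and \ref{tri}. For general $\tau$, the dilation multiplies $\mathcal F$ by $\tau$, and \eqref{scaling} gives
\[
|\mathcal F|\le C\sum_{i=1}^2\|a_i\|_{L^{m_i,\infty}}\Bigl(\delta^{1+\frac3{m_i}}E^{\frac12-\frac3{2m_i}}+\tau^{-\frac12-\frac1{2m_i}}\|U\|^2_{\dot H^{1/m_i}}\Bigr).
\]
Since $\frac1p=\frac12-\frac3{2q}$, the term $i=1$ is the one displayed in the proposition. For $i=2$, we use
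\begin{equation}\label{Utriv}
\|U\|_{L^2(\R^2)}^2\le E,\qquad\|\nabla_\h U\|_{L^2(\R^2)}\le\delta.
\end{equation}
We also have $\|f\|_G\le K$. For $\tau\le1$, Young's inequality thus bounds the remaining contributions by
\[
K\bigl(\delta^{\frac32}E^{\frac14}+\tau^{-\frac7{12}}\delta^{\frac13}E^{\frac56}+E^{\frac12}\bigr)\le\delta^2+K\tau^{-\frac7{10}}(1+E).\qedhere
\]
\end{proof}

\section{Proof of the estimate for the vorticity of the mean flow}\label{secM}

\begin{proof}[Proof of Proposition \ref{propM}]
The function $\beta(s)=\sqrt{\lambda^2+s^2}-\lambda$ is smooth and convex, and
\begin{equation}\label{beta}
|\beta'|\le1,\qquad\frac13\min\Bigl(|s|,\frac{s^2}\lambda\Bigr)\le\beta(s)\le\min\Bigl(|s|,\frac{s^2}{2\lambda}\Bigr).
\end{equation}
As $\|\omega\|_G^2\le2\delta^2$, this gives $M_\lambda\le\delta^2/\lambda$.

We multiply \eqref{eqomega} by $\beta'(\omega)G$ and integrate. Dropping the term $-\int\beta''(\omega)|\nabla\omega|^2G\,dx$, we get
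\begin{equation}\label{source}
\frac{dM_\lambda}{dt}\le\int|\Omega|\,|\nabla u^3|\,G\,dx+\int\beta(\omega)\,|u^3|\,|\partial_3G|\,dx+K.
\end{equation}
The first integral is at most $\sqrt2\,\delta\|\nabla u^3\|_G$. This is the only place in the paper where a derivative of $u^3$ has to be controlled.

For the second integral we use Lemma \ref{drift}, with $\theta=\beta(\omega)\le|\omega|$, for each of the two functions in \eqref{split}. The dilation replaces $\lambda$ by $\tau\lambda$, preserves the value of $M_\lambda$, and multiplies this integral by $\tau$. By \eqref{scaling}, the integral is therefore at most
\[
\frac C\tau\bigl(\tau^{\frac1p}b+K\tau^{\frac14}\bigr)\bigl(M_\lambda+\tau^{\frac12}\delta\bigr).
\]
This proves \eqref{Mode}.

Finally, Jensen's inequality gives $\int_{\R^2}\beta(\overline\omega)\,dx_\h\le M_\lambda$. Write $\overline\omega=g_1+g_2$, where $g_1$ is the restriction of $\overline\omega$ to the set $\{|\overline\omega|>\lambda\}$. By \eqref{beta},
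\[
\|g_1\|_{L^1(\R^2)}\le3M_\lambda,\qquad\|g_2\|^2_{L^2(\R^2)}\le3\lambda M_\lambda.
\]
By \eqref{propw}, we have $|\xi_\h||\widehat U|=|\widehat g_1+\widehat g_2|$. The annulus $1\le r|\xi_\h|\le2$ has area $3\pi r^{-2}$. The left-hand side of \eqref{shell} is thus at most
\[
C\bigl(\|g_1\|_{L^1}+r\|g_2\|_{L^2}\bigr)\le C\bigl(M_\lambda+(\lambda r^2M_\lambda)^{\frac12}\bigr)\le C(M_\lambda+\lambda r^2).\qedhere
\]
\end{proof}

\section{The closure of the estimates}\label{secC}

In this section we prove Proposition \ref{closure}. The number $\eps\in(0,1)$ will be subject to two smallness conditions, both depending only on $q$. Assume that
\begin{equation}\label{hyp}
A(r)(1+N(r))\le\eps\qquad\text{for }r\le r_*.
\end{equation}
We now fix $K\ge1$ so that Propositions \ref{propE} and \ref{propM} hold and so that, in addition,
\[
\|u\|_{L^2}^2\le K,\qquad\|\nabla u^3\|_G^2\le2\|{\bf1}_B\nabla v^3\|_G^2+K.
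\]
We put $r_k=2^{-k-J}r_*$ for $k\ge-J$. The integer $J$ is taken so large that
\begin{equation}\label{r0}
r_0^2\le\frac{\Ts}2,\qquad Kr_0^{\frac12}\le\eps,\qquad\sup_{r\le r_0}\ \frac1r\,e^{-\frac{r_*^2}{4r^2}}\|v_0\|_{L^2}^2\le1.
\end{equation}

Let $n\ge1$, $T=\Ts+r_n^2$ and $t_0=T-r_0^2$. The interval $[t_0,\Ts)$ is the union of the intervals
\[
I_k=[T-r_k^2,\,T-r_{k+1}^2)\subset[\Ts-r_k^2,\Ts),\qquad0\le k\le n-1.
\]
In order to deal with finite quantities, we fix $t_*\in(t_0,\Ts)$ and only consider times $t\le t_*$. We set
\[
S=\sup_{[t_0,t_*]}E,\qquad D_k=\int_{I_k\cap[t_0,t_*]}\delta^2\,dt,\qquad D=\sum_kD_k,\qquad\Gamma_k=\int_{I_k}\|\nabla u^3\|_G^2\,dt.
\]

Let us first express \eqref{hyp} in terms of $\Gamma_k$. On $I_k$ we have $G\le r_k^{-1}e^{-x_3^2/4r_k^2}$. We cut the vertical axis into $\{|x_3|<r_k\}$, the sets $\{r_{j+1}\le|x_3|<r_j\}$ for $-J\le j<k$, and $\{|x_3|\ge r_*\}$. Using \eqref{energy} and \eqref{r0} on the last set, we find
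\[
\Gamma_k\le C+C\sum_{j=-J}^k2^{k-j}e^{-4^{k-j}/16}N(r_j).
\]
The function $A$ is nondecreasing, so \eqref{hyp} implies
\begin{equation}\label{AGamma}
A(r_k)(1+\Gamma_k)\le C\eps.
\end{equation}

The next lemma is the substitute for the Poincar\'e inequality announced in Section \ref{ideas}.

\begin{lem}\label{dyn}
Let $y_i=(1+\Gamma_i)^{\frac12}D_i^{\frac12}+r_i$. If $\eps$ is small enough, then for $t\in I_k\cap[t_0,t_*]$,
\[
\tau^{\frac1q}\|U(t)\|^2_{\dot H^{\frac1q}}\le C\Bigl((\tau\delta^2)^{1-\frac1p}E^{\frac1p}+4^{-\frac kq}E+\sum_{i=0}^k2^{-\frac{k-i}q}y_i^2\Bigr).
\]
\end{lem}

\begin{proof}
On the frequencies $|\xi_\h|\ge2/r_k$ we have $\tau|\xi_\h|^2\ge1$. Since $\frac1q\le1-\frac1p$, interpolation and \eqref{Utriv} bound their contribution by the first term. The frequencies $|\xi_\h|\le1/r_1$ give the second term. What is left is the union of the annuli $1\le r_j|\xi_\h|\le2$ for $1\le j\le k$.

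Fix such a $j$, and take $\lambda=y_{j-1}r_j^{-2}$. The interval $I_{j-1}$ precedes $t$ and has length $3r_j^2$, so it contains a time $s_j$ at which $\delta^2\le D_{j-1}r_j^{-2}$. Then
\[
M_\lambda(s_j)\le\delta^2(s_j)/\lambda\le y_{j-1}.
\]
Let $\kappa=\tau^{\frac1p}b+K\tau^{\frac14}$. Each $I_i$ has measure $\log4$ for $dt/\tau$, and $p>2$. Thus \eqref{hyp} and \eqref{r0} give
\[
\int_{I_i}\kappa\,\frac{dt}\tau+\Bigl(\int_{I_i}\kappa^2\,\frac{dt}\tau\Bigr)^{\frac12}\le C\eps.
\]
By the Cauchy--Schwarz inequality, and because $Kr_i\le1$,
\[
\int_{I_i\cap[t_0,t_*]}\Bigl(\delta\|\nabla u^3\|_G+\frac{\kappa\,\delta}{\sqrt\tau}+K\Bigr)dt\le Cy_i.
\]
We apply Gronwall's lemma to \eqref{Mode} on $[s_j,t]$ and obtain
\[
M_\lambda(t)\le Ce^{C\eps(k-j+2)}\sum_{i=j-1}^ky_i.
\]
We require that $e^{C\eps}\le2^{\frac1{4q}}$. As $\lambda r_j^2=y_{j-1}$, Inequality \eqref{shell} shows that the $j$-th annulus contributes at most
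\[
C\,4^{-\frac{k-j}q}\,2^{\frac{k-j}{2q}}\,(k-j+2)\sum_{i=j-1}^ky_i^2\le C\,2^{-\frac{k-j}q}\sum_{i=j-1}^ky_i^2.
\]
For fixed $i$, we sum over $j\le i+1$. This gives the third term.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{closure}]
We insert Lemma \ref{dyn} into Proposition \ref{propE} and integrate from $t_0$ to an arbitrary $t\le t_*$. H\"older's inequality, \eqref{hyp} and \eqref{r0} give
\begin{gather*}
\int_{t_0}^{t_*}b\,\delta^{2-\frac2p}E^{\frac1p}\,dt\le\eps D^{1-\frac1p}S^{\frac1p}\le\eps(S+D),\\
\int_{I_k}b\,\tau^{-1+\frac1p}\,dt\le CA(r_k),\qquad K\int_{t_0}^{\Ts}\tau^{-\frac7{10}}\,dt\le C\eps.
\end{gather*}
It follows that
\[
S+D\le2E(t_0)+C\eps(1+S+D)+C\sum_kA(r_k)\sum_{i\le k}2^{-\frac{k-i}q}y_i^2.
\]
For $i\le k$ we have $A(r_k)\le A(r_i)$. Exchanging the sums and using \eqref{AGamma}, we bound the last term by
\[
C\sum_iA(r_i)\bigl((1+\Gamma_i)D_i+r_i^2\bigr)\le C\eps(D+1).
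\]
Thus $S+D\le2E(t_0)+C\eps(1+S+D)$, and we require that $C\eps\le\frac12$. By \eqref{Eu}, $E(t_0)\le K/r_0$. We conclude that
\[
S+D\le1+4K/r_0,
\]
a bound which depends neither on $n$ nor on $t_*$. We let $t_*$ tend to $\Ts$ and recall that $\|\Omega\|_G^2\le2\delta^2$.
\end{proof}

\section{Proof of the blow up theorem}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c_q$ be the number $\eps$ of Proposition \ref{closure}, and suppose that \eqref{lower} fails. Then that proposition applies. We write $G_T$ for the weight associated with $T$, and $B_r=B(0,r)$.

For $r=2^{-n}r_0$ and $T=\Ts+r^2$, we have $G_T\ge1/(Cr)$ on $(\Ts-r^2,\Ts)\times B_r$. Hence, first for these radii and then for all $r\le r_0/2$,
\begin{equation}\label{bounded}
\frac1r\int_{\Ts-r^2}^{\Ts}\int_{B_r}|\Omega|^2\,dx\,dt\le C\Lambda.
\end{equation}
Letting $n$ tend to infinity in Proposition \ref{closure}, we also get from Fatou's lemma
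\[
\int_{\Ts-r_0^2/2}^{\Ts}\int_{\R^3}|\Omega|^2\,G_{\Ts}\,dx\,dt\le\Lambda.
\]
Fix $\eta\in(0,1)$. On $(\Ts-r^2,\Ts-\eta r^2)\times B_r$ we have $G_{\Ts}\ge c_\eta/r$. The tail of a convergent integral tends to zero, so
\begin{equation}\label{vanish}
\lim_{r\to0}\ \frac1r\int_{\Ts-r^2}^{\Ts-\eta r^2}\int_{B_r}|\Omega|^2\,dx\,dt=0.
\end{equation}
We split the time interval at $\Ts-\eta r^2$ and apply H\"older's inequality on each part. Using \eqref{vanish} on the first part and \eqref{bounded} on the second, we obtain
\[
\limsup_{r\to0}\ \frac1r\,\|\Omega\|_{L^{4/3}(\Ts-r^2,\Ts;L^2(B_r))}\le C\eta^{\frac14}\Lambda^{\frac12}.
\]
As $\eta$ is arbitrary, the left-hand side is zero. Since $\Omega=\curl v$ near the origin, Theorem \ref{local}(c) shows that the origin is regular. This contradiction proves the theorem.
\end{proof}

\end{document}
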